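\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sP}{\mathcal P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ct}[2]{\langle #1,#2\rangle}

\title[A Mordell-Lang theorem for semigroups]{A Mordell-Lang theorem for semigroups of regular polynomial endomorphisms}
\author{Claude}
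\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dynamical Mordell-Lang theorem of arbitrary rank: for finitely many regular polynomial endomorphisms of the affine plane, commuting or not, the words which send a given point into a given curve are recognized by a finite automaton. The result is uniform over points of bounded degree, and it extends to triangular regular endomorphisms in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{The dynamical Mordell-Lang problem in higher rank}
Let $f$ be an endomorphism of a complex quasi-projective variety, $V$ a subvariety and $z$ a point. The dynamical Mordell-Lang conjecture of Ghioca and Tucker \cite{GT} predicts that the integers $n\geq 0$ with $f^n(z)\in V$ form a finite union of arithmetic progressions. Xie \cite{Xie} proved it for polynomial endomorphisms of $\A^2$.

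This conjecture corresponds to the case of a cyclic group in the classical Mordell-Lang theorem \cite{Fal}. To reach arbitrary rank, one has to replace $f$ by a finite set $\Sigma$ of endomorphisms. Ghioca, Tucker and Zieve \cite{GTZ} raised this problem for commuting maps. Since endomorphisms rarely commute, we consider it for arbitrary $\Sigma$.

Denote by $\Sigma^*$ the set of finite words in the alphabet $\Sigma$, including the empty word. A word $w=f_1\cdots f_n$ acts by $w(z):=f_n\circ\cdots\circ f_1(z)$. The return set becomes the \emph{return language}
$$L(z,V):=\{w\in\Sigma^*\mid w(z)\in V\}.$$
A subset of $\Sigma^*$ is \emph{recognizable} if it is the set of words accepted by a finite automaton. When $\Sigma$ has one element, the recognizable subsets of $\Sigma^*=\N$ are the finite unions of arithmetic progressions, a single point being counted as a progression. The question in higher rank is therefore whether $L(z,V)$ is recognizable. Some condition on $\Sigma$ is needed, already on the plane.

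\begin{exe}\label{exenonreg}
Take $f=(x^2,y^4)$, $g=(x^4,y^2)$, $z=(2,2)$ and $V=\{x=y\}$. Then $L(z,V)$ consists of the words which contain $f$ and $g$ equally often. It is not recognizable.
\end{exe}

\subsection{Main results and earlier work}
Let $N\geq 2$. A polynomial endomorphism $f=(F_1,\dots,F_N)$ of $\A^N$ of degree $d\geq 2$ is \emph{regular} if it extends to an endomorphism of $\P^N$. Equivalently, the homogeneous parts of degree $d$ of the $F_i$ have no common zero other than the origin. We say that $f$ is \emph{almost triangular} if $F_1,F_2\in\C[x_1,x_2]$ and $F_i\in\C[x_1,\dots,x_i]$ for $i\geq 3$. This is no restriction when $N=2$.

\begin{thm}\label{thmlanguage}
Let $\Sigma$ be a finite set of regular endomorphisms of $\A^2_{\C}$, or more generally of almost triangular regular endomorphisms of $\A^N_{\C}$. For every closed subvariety $V$ of dimension at most one and every point $z\in\A^N(\C)$, the language $L(z,V)$ is recognizable.
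\end{thm}

The degrees of the maps may differ, and no map or curve is excluded. One consequence is a Skolem-Mahler-Lech theorem for nonlinear recurrences whose rule may change at each step.

\begin{cor}\label{correc}
Let $P_1,\dots,P_r\in\C[T]$ have the same degree $d\geq 2$, and let $b_1,\dots,b_r,A_0,A_1\in\C$. For a word $i_0\cdots i_{n-1}$ in $\{1,\dots,r\}$, set $A_{k+2}:=P_{i_k}(A_k)+b_{i_k}A_{k+1}$ for $0\leq k<n$. Then the words for which $A_{n+1}=0$ form a recognizable language.
\end{cor}

We deduce Theorem \ref{thmlanguage} from a stronger statement, which describes all orbits of bounded degree at once. For a finitely generated field $K\subset\C$ and $m\geq1$, denote by $\sP(K,m)$ the set of points of $\A^N(\overline K)$ of degree at most $m$ over $K$. Irreducible curves are always geometrically irreducible.

\begin{thm}\label{thmmain}
Let $\Sigma$ be as in Theorem \ref{thmlanguage} and let $C\subset\A^N$ be an irreducible curve, all defined over $K$. Let $m\geq 1$. There are a finite set $\sC$ of irreducible curves and a finite set $E$ of points such that, for all $z\in\sP(K,m)\setminus E$ and all $w\in\Sigma^*$,
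$$w(z)\in C\quad\Longleftrightarrow\quad z\text{ lies on some }C'\in\sC\text{ with }w(C')=C.$$
In particular, the points of $\sP(K,m)$ whose $\Sigma^*$-orbit meets $C$ are not Zariski dense.
\end{thm}

\begin{cor}\label{coruniform}
Keep the assumptions of Theorem \ref{thmmain}.
\begin{enumerate}
\item[(i)] Suppose that no curve which is invariant under a nonempty word is mapped onto $C$ by a word. Then $\#(\Sigma^*(z)\cap C)$ is bounded independently of $z\in\sP(K,m)$.
\item[(ii)] Suppose that $\Sigma=\{f\}$ and that $C$ is not periodic. Then there is $n_0$ such that $f^n(z)\notin C$ for all $n\geq n_0$ and all non-preperiodic $z\in\sP(K,m)$.
\end{enumerate}
\end{cor}

These results come from a geometric theorem. The \emph{gonality} $\gon(C)$ of an irreducible complex curve is the least degree of a nonconstant rational function on it.

\begin{thm}\label{thmgonality}
For all integers $N,M,D,s$ there is $B$ with the following property. Let $f_1,\dots,f_n$ be almost triangular regular endomorphisms of $\A^N_{\C}$, each of degree at most $M$. If $C'$ is an irreducible curve with
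$$\gon(C')\leq s\quad\text{and}\quad\deg\big(f_n\circ\cdots\circ f_1(C')\big)\leq D,$$
then $\deg C'\leq B$.
\end{thm}

The bound depends neither on $n$ nor on the coefficients of the maps.

\smallskip

For a single map, the conjecture is known for \'etale maps by Bell, Ghioca and Tucker \cite{BGT}, for $\A^2$ by Xie \cite{Xie,Xie2}, and for products of maps of curves by Zhang \cite{Zhang}, after a partial result of Xie, Yang and Zheng \cite{XYZ}. When $N=2$ and $\#\Sigma=1$, Theorem \ref{thmlanguage} is the regular case of Xie's theorem, which our proof does not use.

The closest work on regular maps is that of Yang and Zheng \cite{YZ1,YZ2,YZ3}. For one regular endomorphism of $\A^N$, not necessarily triangular, they prove that a backward chain of curves is periodic if its members are normalized by $\mathbb G_m$ over a finitely generated field. They obtain the same conclusion for $\A^1$ under a bound on the multiplicities at infinity. We need no such bound, but for $N\geq 3$ we do need the triangular shape.

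In higher rank, Ghioca, Tucker and Zieve \cite{GTZ} treat lines and products of polynomial orbits, and Mello \cite{Mello} studies lines in the plane under semigroups of one-variable polynomials. Scanlon and Yasufuku \cite{SY} show that the return sets of commuting maps can be very complicated in general. Rational points on iterated preimages of curves were studied by Bell, Matsuzawa and Satriano \cite{BMS}. For one-parameter families of maps of $\P^1$, the growth of gonality was studied by Doyle and Poonen \cite{DP} and by Ji and Xie \cite{JX}.

\subsection{Outline of the proof}
As in \cite[Section 8]{Xie}, we work with chains of curves $C_0\leftarrow C_1\leftarrow\cdots\leftarrow C_n$, each of which is mapped onto the preceding one. For a single map, the proofs in \cite{Xie} then use an eigenvaluation or a periodic point at infinity. Neither is available when the map changes at every step.

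\smallskip
\noindent{\em 1) From points to branches at infinity.}
By Faltings' theorem, a curve with infinitely many points of bounded degree has bounded gonality. Castelnuovo's inequality then bounds the ramification of all but boundedly many of the maps $C_{k+1}\to C_k$. This reduces Theorem \ref{thmgonality} to curves with boundedly many branches at infinity. One of these branches carries a definite part of the degree, so it is enough to bound the denominators in its Puiseux expansion.

\smallskip
\noindent{\em 2) A dynamical system on finite subsets of a half-line.}
We record a branch by the skewnesses, in the sense of Favre and Jonsson \cite{FJ1}, of its characteristic exponents. This is a finite subset of $(0,\infty)$ which determines the denominators. We show that passing to a preimage acts on it in a very restricted way. First some points of a fixed lattice are added. Then each gap between consecutive points is stretched by a factor at least $1$, taken from a fixed finite set. Finally some points are erased. The reason is that the Jacobian formula equates a concave function with a convex one.

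\smallskip
\noindent{\em 3) Finiteness.}
Whatever the sequence of such operations, only finitely many positions can be reached in a bounded interval. A discriminant estimate shows that all the points attached to our branch lie in such an interval. This bounds the degree, and the Northcott property gives Theorem \ref{thmmain}.

\subsection{Further problems}
We do not settle the dynamical Mordell-Lang conjecture itself. Nor do we know whether the triangular shape can be dropped when $N\geq3$. Our local argument needs the local degree along the boundary to be at most $d$, and this may fail for an endomorphism of $\P^{N-1}$.

An extension to all polarized endomorphisms would have to allow exceptions. For instance, following \cite{GTZh}, let $J$ be an elliptic curve with complex multiplication by $\Z[i]$. Consider the maps $([2+i],[2-i])$ and $([2-i],[2+i])$ of $J^2$. For a nontorsion point of the diagonal, the return language to the diagonal is that of Example \ref{exenonreg}.

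\subsection{Organization of the paper}
Part 1 recalls what we need about plane branches. In Part 2 we prove the local result, Theorem \ref{thmlocal}. In Part 3 we deduce Theorem \ref{thmgonality}. The arithmetic statements are proved in Part 4.

\part{Preliminaries}

In this part $(t,u)$ are coordinates on the germ $(\C^2,0)$. A \emph{branch} is an irreducible germ of curve different from $\{t=0\}$.

\section{Branches and valuations}

\subsection{Puiseux expansions}
Let $\gamma$ be a branch with equation $\phi_\gamma$. Set $m(\gamma):=(\gamma\cdot\{t=0\})$. Then $\gamma$ has $m=m(\gamma)$ conjugate Puiseux roots $u_1,\dots,u_m\in\C\{t^{1/m}\}$. We put
$$\Delta(\gamma):=\sum_{i\neq j}\ord_t(u_i-u_j).$$
For $r>0$, let $m_\gamma(r)$ be the least common denominator of the exponents smaller than $r$ which occur in $u_1$. It equals $1$ for small $r$ and $m$ for large $r$. Its jumps are at the \emph{characteristic exponents} of $\gamma$. Define
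$$\tau_\gamma(\rho):=\int_0^\rho\frac{dr}{m_\gamma(r)},$$
and let $\rho_\gamma:[0,\infty)\to[0,\infty)$ be the inverse function of $\tau_\gamma$.

\begin{defi}
The \emph{characteristic set} $S(\gamma)$ is the image under $\tau_\gamma$ of the set of characteristic exponents.
\end{defi}

Thus $\rho_\gamma$ is increasing, convex and piecewise affine, and $S(\gamma)$ is exactly its set of breakpoints.

\begin{lem}\label{lemchar}
Let $\gamma$ be a branch and $m=m(\gamma)$.
\begin{enumerate}
\item[(i)] If $\rho\in m^{-1}\N$, then $\tau_\gamma(\rho)\in m^{-2}\N$. In particular $S(\gamma)\subset m^{-2}\N$.
\item[(ii)] The set $S(\gamma)$ determines $m$.
\item[(iii)] Every element of $S(\gamma)$ is at most $2\Delta(\gamma)/m^2$.
\end{enumerate}
\end{lem}

\begin{proof}
On each interval $(j/m,(j+1)/m]$, the function $m_\gamma$ is constant and divides $m$. This gives (i).

Let $\kappa_1<\dots<\kappa_l$ be the characteristic exponents and $\sigma_j:=\tau_\gamma(\kappa_j)$. Start from $\kappa_0=\sigma_0=0$ and $m_0=1$. Then $\kappa_j=\kappa_{j-1}+m_{j-1}(\sigma_j-\sigma_{j-1})$, where $m_j$ denotes the least common multiple of $m_{j-1}$ and the denominator of $\kappa_j$. Since $m=m_l$, we get (ii).

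For fixed $i$, there are $m/m_\gamma(r)-1$ indices $j\neq i$ with $\ord_t(u_i-u_j)\geq r$. For $r\leq\kappa_l$ we have $m/m_\gamma(r)\geq2$. Hence
$$\Delta(\gamma)=m\int_0^\infty\Big(\frac m{m_\gamma(r)}-1\Big)dr\geq\frac{m^2}2\int_0^{\kappa_l}\frac{dr}{m_\gamma(r)}=\frac{m^2}2\sigma_l,$$
which is (iii).
\end{proof}

\subsection{The relative valuative tree}\label{subtree}
For two branches $\gamma,\delta$, set
$$\ct\gamma\delta:=\frac{(\gamma\cdot\delta)}{m(\gamma)m(\delta)}\in(0,\infty].$$
For $0<\sigma<\infty$, define a valuation on $\C\{t,u\}$ by
$$v_{\gamma,\sigma}(\phi):=\ord_t\phi\big(t,u_1(t)+\xi t^{\rho_\gamma(\sigma)}\big),$$
where $\xi$ is an indeterminate. Let $v_\gamma=v_{\gamma,\infty}$ be the curve valuation $\phi\mapsto\ord_t\phi(t,u_1(t))$. We allow valuations to take the value $\infty$, and we order them pointwise.

We use the following standard facts. See \cite[Section 3.9 and Chapter 4]{FJ1} or \cite[Section 7]{Jon} for the first three, and \cite[Section 3]{FJ2} for the last.
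\begin{enumerate}
\item[(V1)] Let $\kappa$ be the largest order of the difference of a root of $\gamma$ and a root of $\delta$. Then $\ct\gamma\delta=\tau_\gamma(\kappa)$. For three branches, the two smallest of the numbers $\ct\gamma\delta,\ct\gamma\beta,\ct\delta\beta$ are equal.
\item[(V2)] We have $v_{\gamma,\sigma}(\phi_\delta)=m(\delta)\min\{\sigma,\ct\gamma\delta\}$. Moreover $v_{\gamma,\sigma}\leq v_\delta$ if and only if $\sigma\leq\ct\gamma\delta$. Every valuation $v\leq v_\gamma$ which is centered at the origin and satisfies $v(t)=1$ is one of the $v_{\gamma,\sigma}$.
\item[(V3)] The thinness, or log discrepancy, of $v_{\gamma,\sigma}$ is $A(v_{\gamma,\sigma})=1+\rho_\gamma(\sigma)$. The function $A$ is homogeneous of degree one.
\item[(V4)] Let $g:(\C^2,0)\to(\C^2,0)$ be a finite germ with Jacobian determinant $Jg$, and set $g_*v(\phi):=v(\phi\circ g)$. Then $A(g_*v)=A(v)+v(Jg)$.
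\end{enumerate}

\section{A discriminant estimate}

\begin{lem}\label{lemdisc}
Let $\pi:X\to Y$ be a morphism of degree $\nu$ between smooth projective curves, and let $\varphi$ generate $\C(X)$ over $\C(Y)$. Let $p\in X$ have ramification index $r$, and let $t$ be a local coordinate at $\pi(p)$. Set $u:=\varphi-\varphi(p)$, or $u:=1/\varphi$ if $p$ is a pole of $\varphi$. Then the image of $(X,p)$ under $(t,u)$ is a branch $\gamma$ with
$$m(\gamma)=r\quad\text{and}\quad\Delta(\gamma)\leq2\nu\deg\varphi.$$
\end{lem}

\begin{proof}
The map $(\pi,\varphi):X\to Y\times\P^1$ is birational onto its image, so $m(\gamma)=r$. The image is defined by a binary form of degree $\nu$. Its coefficients are sections, without common zero, of a line bundle $\mathcal L$ on $Y$ of degree $\deg\varphi$. Its discriminant is a nonzero section of $\mathcal L^{\otimes(2\nu-2)}$.

Over the ring of Puiseux series in $t$ of nonnegative order, the form is a product of $\nu$ primitive linear forms. The discriminant is, up to sign, the product of the determinants of all ordered pairs of distinct factors. Each determinant has nonnegative order. The pairs of roots of $\gamma$ contribute $\Delta(\gamma)$, so $\Delta(\gamma)\leq(2\nu-2)\deg\varphi$.
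\end{proof}

\part{Local arguments}

In this part we bound the multiplicities of the iterated preimages of a branch. The germ of map is allowed to change at every step.

\section{Pulling back a characteristic set}

\begin{defi}
A holomorphic germ $g:(\C^2,0)\to(\C^2,0)$ is \emph{$M$-admissible} if
$$g(t,u)=\big(t^a\varepsilon(t,u),\,G(t,u)\big),$$
where $\varepsilon$ is a unit and $c:=\ord_uG(0,u)$ satisfies $1\leq c\leq a\leq M$.
\end{defi}

Such a germ is finite and $\{t=0\}$ is totally invariant under it. So the image of a branch is a branch, and the preimage of a branch is a union of branches. The aim of this part is the following result.

\begin{thm}\label{thmlocal}
For all $M$ and $\Lambda$ there is $B_0(M,\Lambda)$ with the following property. Let $\gamma_0,\dots,\gamma_n$ be branches with $g_k(\gamma_{k+1})=\gamma_k$ for some $M$-admissible germs $g_0,\dots,g_{n-1}$. If
$$m(\gamma_0)\leq M\quad\text{and}\quad\Delta(\gamma_n)\leq\Lambda\,m(\gamma_n)^2,$$
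then $m(\gamma_n)\leq B_0(M,\Lambda)$.
\end{thm}

We first study one step. Set
$$\Theta_M:=\{a^2/j\mid a,j\in\N,\ 1\leq j\leq a^2\leq M^2\},\qquad\Omega_M:=\frac1{(M^6)!}\,\N.$$

\begin{pro}\label{prostep}
Let $g$ be $M$-admissible, let $\gamma'$ be a branch and set $\gamma:=g(\gamma')$. There is an increasing homeomorphism $\psi$ of $[0,\infty)$ such that
\begin{enumerate}
\item[(i)] on each component of the complement of $S(\gamma)\cup\Omega_M$, the map $\psi$ is affine with slope in $\Theta_M$;
\item[(ii)] $S(\gamma')\subseteq\psi\big(S(\gamma)\cup\Omega_M\big)$.
\end{enumerate}
\end{pro}

\begin{proof}[Proof of Proposition \ref{prostep}]
{\em 1) Construction of $\psi$.}
For $0<\sigma<\infty$, the valuation $a^{-1}g_*v_{\gamma',\sigma}$ is centered at the origin, takes the value $1$ on $t$, and is at most $a^{-1}g_*v_{\gamma'}=v_\gamma$. By (V2), there is $h(\sigma)$ with
\begin{equation}\label{eqpush}
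g_*v_{\gamma',\sigma}=a\,v_{\gamma,h(\sigma)}.
\end{equation}
Let $\beta$ be any branch. Up to a unit, $\phi_\beta\circ g=\prod\phi_{\beta'}^{k_{\beta'}}$, where $\beta'$ runs over the branches with $g(\beta')=\beta$. Evaluating \eqref{eqpush} at $\phi_\beta$ gives
\begin{equation}\label{eqtransport}
\min\{h(\sigma),\ct\gamma\beta\}=\sum_{\beta'}\theta_{\beta'}\min\{\sigma,\ct{\gamma'}{\beta'}\},\qquad\theta_{\beta'}:=\frac{k_{\beta'}m(\beta')}{a\,m(\beta)}.
\end{equation}
Let $e_{\beta'}$ be the degree of $g:\beta'\to\beta$. Restricting $\phi_\beta\circ g$ to $\{t=0\}$, and $t\circ g$ to $\beta'$, we find
\begin{equation}\label{eqmult}
\sum_{\beta'}k_{\beta'}m(\beta')=c\,m(\beta),\qquad a\,m(\beta')=e_{\beta'}m(\beta).
\end{equation}
Therefore $\theta_{\beta'}=k_{\beta'}e_{\beta'}/a^2$ and $\sum\theta_{\beta'}=c/a\leq1$.

Take $\beta=\gamma$ in \eqref{eqtransport}. The left side is $h(\sigma)$, and $\gamma'$ is one of the $\beta'$. It follows that $h$ extends to a concave, piecewise affine homeomorphism of $[0,\infty)$, whose slopes have the form $j/a^2$ with $1\leq j\leq a^2$. Set $\psi:=h^{-1}$. Its slopes lie in $\Theta_M$.

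Fix $\sigma_0>0$ with $h(\sigma_0)\notin S(\gamma)\cup\Omega_M$. To prove (i) and (ii), we must show that $h$ and $\rho_{\gamma'}$ are both affine near $\sigma_0$.

\smallskip
\noindent{\em 2) The critical branches.}
We have $Jg=t^{a-1}J'$, where
$$J'(0,u)=a\,\varepsilon(0,u)\,\partial_uG(0,u)$$
has order $c-1$. So, up to a unit, $J'=\prod\phi_\delta^{n_\delta}$ for some branches $\delta$, which we call critical, and $\sum n_\delta m(\delta)=c-1$. We claim that
\begin{equation}\label{eqclaim}
\sigma_0\neq\ct{\gamma'}\delta\quad\text{for every critical branch }\delta.
\end{equation}

Suppose that $\sigma_0=\ct{\gamma'}\delta$ and set $\beta:=g(\delta)$. We have $m(\delta)\leq M$. By \eqref{eqmult}, $m(\beta)\leq M^2$, and $m(\beta')\leq M^3$ for every branch $\beta'$ over $\beta$. Since $v_{\gamma',\sigma_0}\leq v_\delta$, we have $v_{\gamma,h(\sigma_0)}\leq v_\beta$, that is, $h(\sigma_0)\leq\ct\gamma\beta$.

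Assume first that $h(\sigma_0)=\ct\gamma\beta$. By (V1), a root of $\gamma$ and a root of $\beta$ first differ at the exponent $\kappa:=\rho_\gamma(h(\sigma_0))$. In particular $m_\gamma=m_\beta$ on $(0,\kappa]$. If $\kappa$ occurs in the root of $\beta$, its denominator divides $m(\beta)$. Otherwise it occurs in the root of $\gamma$. As $h(\sigma_0)\notin S(\gamma)$, it is not characteristic, so its denominator divides $m_\gamma(\kappa)=m_\beta(\kappa)$, and hence $m(\beta)$ again. By Lemma \ref{lemchar}(i),
$$h(\sigma_0)=\tau_\beta(\kappa)\in m(\beta)^{-2}\N\subseteq\Omega_M,$$
a contradiction.

Assume now that $h(\sigma_0)<\ct\gamma\beta$. The left side of \eqref{eqtransport} is then strictly increasing near $\sigma_0$. So some branch $\beta'_0$ over $\beta$ satisfies $\ct{\gamma'}{\beta'_0}>\sigma_0$. By (V1) we get $\ct\delta{\beta'_0}=\sigma_0$ and, for every $\beta'$ over $\beta$,
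$$\min\{\sigma_0,\ct{\gamma'}{\beta'}\}=\min\{\ct\delta{\beta'_0},\ct\delta{\beta'}\}.$$
This is a rational number with denominator at most $M^4$. Each term on the right of \eqref{eqtransport} therefore has denominator at most $M^6$ at $\sigma=\sigma_0$. Again $h(\sigma_0)\in\Omega_M$, a contradiction. This proves \eqref{eqclaim}.

\smallskip
\noindent{\em 3) The Jacobian formula.}
By (V3), (V4) and \eqref{eqpush},
$$a\big(1+\rho_\gamma(h(\sigma))\big)=1+\rho_{\gamma'}(\sigma)+(a-1)+v_{\gamma',\sigma}(J').$$
In other words,
\begin{equation}\label{eqjac}
a\,\rho_\gamma(h(\sigma))=\rho_{\gamma'}(\sigma)+\sum_\delta n_\delta m(\delta)\min\{\sigma,\ct{\gamma'}\delta\}.
\end{equation}
Since $h(\sigma_0)\notin S(\gamma)$, the function $\rho_\gamma$ is affine with positive slope near $h(\sigma_0)$. So the left side of \eqref{eqjac} is concave near $\sigma_0$. By \eqref{eqclaim}, the sum on the right is affine near $\sigma_0$, so the right side is convex there. Both sides are thus affine near $\sigma_0$, and so are $h$ and $\rho_{\gamma'}$.
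\end{proof}

\section{Stretching a discrete set}

The next lemma controls an arbitrary succession of the operations in Proposition \ref{prostep}.

\begin{lem}\label{lemstretch}
Let $\Theta\subset[1,\infty)$ be finite and let $r\in\N$. There is a finite set $\sF_r$, depending only on $\Theta$ and $r$, with the following property. Let
$$T_0=\N,\qquad T_{k+1}=\psi_k(T_k)\cup\N\quad(0\leq k<n),$$
where each $\psi_k$ is a homeomorphism of $[0,\infty)$ which is affine, with slope in $\Theta$, on each component of the complement of $T_k$. Then $T_n\cap[0,r]\subseteq\sF_r$.
\end{lem}

\begin{proof}
We use induction on $r$, starting from $\sF_0=\{0\}$. Suppose that $\sF_r$ has been found.

The restriction of $\psi_k$ to $[0,r]$ belongs to a fixed finite set of functions. So there is $\eta>0$, depending only on $\Theta$ and $r$, such that $\psi_k(r)=r$ or $\psi_k(r)\geq r+\eta$. Call the index $k$ \emph{quiet} in the first case and \emph{active} in the second. The function $\psi_k(\sigma)-\sigma$ is nondecreasing and vanishes at $0$. Hence $\psi_k$ is the identity on $[0,r]$ if $k$ is quiet, and $\psi_k(\sigma)\geq\sigma+\eta$ for all $\sigma\geq r$ if $k$ is active.

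Set $L:=\lceil1/\eta\rceil$. If there are at least $L$ active indices, choose $k_0$ so that exactly $L$ of them lie in $[k_0,n)$, and set $\zeta_{k_0}:=r$. Otherwise set $k_0:=0$ and $\zeta_0:=r+1$. For $k\geq k_0$, define
$$\zeta_{k+1}:=\min\{\psi_k(\zeta_k),r+1\},\qquad U_k:=T_k\cap[0,\zeta_k].$$
Then $\zeta_k=\max U_k$, and $\zeta_n=r+1$ in both cases. Moreover
\begin{equation}\label{eqU}
U_{k+1}=\big(\psi_k(U_k)\cup\N\big)\cap[0,\zeta_{k+1}].
\end{equation}
The set $U_{k_0}$ is either a subset of $\sF_r$ or $\{0,\dots,r+1\}$, so it has finitely many possible values. We make two observations.

\smallskip
(a) \emph{Given $U_k$, there are finitely many possibilities for $U_{k+1}$.} Indeed, there are finitely many possibilities for the restriction of $\psi_k$ to $[0,\zeta_k]$.

\smallskip
(b) \emph{Given $U_k$, finitely many sets can occur as $U_l$ with $k,\dots,l-1$ all quiet, however large $l-k$ is.} To see this, set $\Psi:=\psi_{l-1}\circ\cdots\circ\psi_k$, and let $r=\sigma_0<\dots<\sigma_p$ be the points of $U_k\cap[r,\infty)$. By \eqref{eqU}, a quiet step creates no new point in $(r,r+1)$. So
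$$U_l=\big(U_k\cap[0,r]\big)\cup\big\{\min\{\Psi(\sigma_i),r+1\}\mid1\leq i\leq p\big\}.$$
Suppose that $i\geq1$ and $\Psi(\sigma_i)<r+1$. Then the images of $\sigma_{i-1}$ and $\sigma_i$ are consecutive points of $T_j$ at every time $j$ between $k$ and $l$. Thus
$$\Psi(\sigma_i)-\Psi(\sigma_{i-1})=\lambda\,(\sigma_i-\sigma_{i-1}),$$
where $\lambda$ is a product of elements of $\Theta$ and $\lambda<(\sigma_i-\sigma_{i-1})^{-1}$. Since $\Theta$ is a finite subset of $[1,\infty)$, such products take finitely many values. As $\Psi(\sigma_0)=r$, this proves (b).

\smallskip
We pass from $k_0$ to $n$ by at most $L$ active steps and at most $L+1$ runs of quiet steps. By (a) and (b), the set $U_n=T_n\cap[0,r+1]$ belongs to a finite family of finite sets which depends only on $\Theta$ and $r$. Let $\sF_{r+1}$ be their union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlocal}]
Let $\psi_k$ be given by Proposition \ref{prostep} for $g_k$ and $\gamma_{k+1}$. Set $T_0:=\Omega_M$ and $T_{k+1}:=\psi_k(T_k)\cup\Omega_M$. By Lemma \ref{lemchar}(i), we have $S(\gamma_0)\subset T_0$. By Proposition \ref{prostep} and induction, $S(\gamma_k)\subset T_k$, and $\psi_k$ is affine with slope in $\Theta_M$ on each component of the complement of $T_k$.

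After rescaling the half-line by $(M^6)!$, Lemma \ref{lemstretch} applies. It shows that $T_n\cap[0,2\Lambda]$ lies in a finite set which depends only on $M$ and $\Lambda$. By Lemma \ref{lemchar}(iii), $S(\gamma_n)$ is a subset of this finite set. By Lemma \ref{lemchar}(ii), there are then finitely many possibilities for $m(\gamma_n)$.
\end{proof}

\part{Degrees of iterated preimages}

In this part we prove Theorem \ref{thmgonality}. An \emph{$M$-chain} is a sequence of irreducible curves $C_0,\dots,C_n$ in $\A^N_{\C}$, together with almost triangular regular endomorphisms $f_k$ of degrees $2\leq d_k\leq M$, such that $f_k(C_{k+1})=C_k$.

\section{Curves with few places at infinity}

Given an $M$-chain, let $e_k$ be the degree of $f_k:C_{k+1}\to C_k$. Since $f_k$ extends to an endomorphism of $\P^N$, we have
\begin{equation}\label{eqdeg}
d_k\deg C_{k+1}=e_k\deg C_k\quad\text{and}\quad e_k\leq d_k^N.
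\end{equation}
A \emph{place at infinity} of $C_k$ is a point of its smooth projective model which does not lie over $\A^N$. Let $b_k$ be the number of these places. As $f_k$ is finite, the places at infinity of $C_{k+1}$ are exactly the preimages of those of $C_k$. In particular $b_k\leq b_{k+1}$.

\begin{thm}\label{thmplaces}
There is $B_1=B_1(N,M,D,b)$ such that every $M$-chain with $\deg C_0\leq D$ and $b_n\leq b$ satisfies $\deg C_n\leq B_1$.
\end{thm}

We prove this by induction on $N$. We may assume that $M\geq D$.

\subsection{The case $N=2$}
Choose linear coordinates $(x,y)$ so that the point at infinity of the $y$-axis lies on the closure of no $C_k$. At any other point of the line at infinity, where $y/x=\lambda$ say, we use the coordinates $(t,u)=(1/x,\,y/x-\lambda)$. Each place at infinity of $C_k$ gives a branch $\gamma$, and the numbers $m(\gamma)$ add up to $\deg C_k$.

Pick a branch $\gamma_n$ of $C_n$ with $m(\gamma_n)\geq\deg C_n/b$, and let $\gamma_k$ be its image in $C_k$. Then $m(\gamma_0)\leq D$. At the center of $\gamma_{k+1}$, the function $t\circ f_k$ is $t^{d_k}$ times a unit. The restriction of $f_k$ to the line at infinity has degree $d_k$, so its local degrees are at most $d_k$. The germ of $f_k$ is therefore $M$-admissible.

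Lemma \ref{lemdisc}, applied with $\pi=x$ and $\varphi=y/x$, gives
$$\Delta(\gamma_n)\leq2(\deg C_n)^2\leq2b^2m(\gamma_n)^2.$$
By Theorem \ref{thmlocal}, $\deg C_n\leq b\,B_0(M,2b^2)$.

\subsection{The higher dimensional case}
Suppose that $N\geq3$. Write $x=(x',x_N)$ and $f_k=(f'_k(x'),Q_k(x',x_N))$. Since $f_k$ is regular, the coefficient of $x_N^{d_k}$ in $Q_k$ is nonzero. It follows that $f'_k$ is regular too, because a nontrivial common zero of its leading forms would extend to one for $f_k$.

Let $\Gamma_k$ be the closure of the projection of $C_k$ to $\A^{N-1}$. If $\Gamma_n$ is a point, then $C_n$ is a line and we are done. Otherwise the $\Gamma_k$ form an $M$-chain, $\deg\Gamma_0\leq D$, and each $\Gamma_k$ has at most $b$ places at infinity. By induction, $\deg\Gamma_k\leq B':=B_1(N-1,M,D,b)$ for all $k$. We take $B'$ to be an integer.

Let $\nu_k$ be the degree of $C_k\to\Gamma_k$. Applying \eqref{eqdeg} to both chains, we see that $\deg C_k/(\nu_k\deg\Gamma_k)$ does not depend on $k$. Hence
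\begin{equation}\label{eqnu}
\deg C_n\leq DB'\nu_n,
\end{equation}
and it remains to bound $\nu_n$.

Fix a place at infinity $q_n$ of $\Gamma_n$, and let $q_k$ be its image in $\Gamma_k$. Choose a linear form $\ell$ in $x'$ such that, at each $q_k$, the functions $x_i/\ell$ with $i<N$ have no pole. The pole order of $\ell$ at $q_k$ is at most $B'$. So it equals $H/h_k$, where $H:=B'!$ and $h_k$ is a positive integer. Take a local coordinate $z_k$ at $q_k$ with $\ell=z_k^{-H/h_k}$. Let $\D_k$ be a germ of disc with coordinate $t$, mapped to the smooth projective model of $\Gamma_k$ by $z_k=t^{h_k}$. Then $\ell=t^{-H}$ on every $\D_k$.

Since $f'_k$ is regular, $\ell\circ f'_k$ has a pole of order $d_kH$ on $\D_{k+1}$. So $z_k\circ f'_k$ vanishes there to order $d_kh_k$. Taking an $h_k$-th root, we lift $f'_k$ to a map $\D_{k+1}\to\D_k$ of the form $t\mapsto t^{d_k}\varepsilon(t)$, where $\varepsilon$ is a unit. In the fiber coordinate $\varphi:=x_N/\ell$, the map $f_k$ is given by
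$$\varphi\longmapsto Q_k(x',\varphi\,\ell(x'))\big/\ell(f'_k(x')).$$
This is a polynomial of degree $d_k$ in $\varphi$. Its coefficients are holomorphic on $\D_{k+1}$, and the leading one is a unit. We obtain a holomorphic map
$$g_k:\D_{k+1}\times\P^1\to\D_k\times\P^1,$$
whose germ at every point of $\{0\}\times\P^1$ is $M$-admissible. The curve $C_k$ pulls back to a curve $\widetilde C_k\subset\D_k\times\P^1$ of degree $\nu_k$ over $\D_k$, and $g_k(\widetilde C_{k+1})\subseteq\widetilde C_k$.

At most $b$ places of $C_n$ lie over $q_n$, so one of them has ramification index $r\geq\nu_n/b$. The function $\varphi$ generates $\C(C_n)$ over $\C(\Gamma_n)$ and has degree at most $\deg C_n$. By Lemma \ref{lemdisc}, this place defines a branch $\gamma$ over the $z_n$-disc with $m(\gamma)=r$ and $\Delta(\gamma)\leq2\nu_n\deg C_n$.

Substituting $z_n=t^{h_n}$ in a root of $\gamma$, we get a branch $\gamma_n$ of $\widetilde C_n$ with $m(\gamma_n)\geq r/H\geq\nu_n/(bH)$. All its roots come from roots of $\gamma$. Using \eqref{eqnu}, we get
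$$\Delta(\gamma_n)\leq H\Delta(\gamma)\leq2HDB'\nu_n^2\leq\Lambda\,m(\gamma_n)^2,\qquad\Lambda:=2H^3DB'b^2.$$
The successive images $\gamma_k$ of $\gamma_n$ are branches of the curves $\widetilde C_k$. So $m(\gamma_0)\leq\nu_0\leq D$. Theorem \ref{thmlocal} gives $\nu_n\leq bH\,B_0(M,\Lambda)$, which completes the proof of Theorem \ref{thmplaces}.\qed

\section{Curves of bounded gonality}

Gonality cannot increase under a dominant map of curves \cite[Proposition A.1]{Poo}. The next lemma is a consequence of Castelnuovo's inequality, which is applied to towers of curves in a similar way in \cite{DP}; see also \cite{CT}.

\begin{lem}\label{lemcast}
Let $X\to Y$ be a morphism of degree $e$ between smooth projective complex curves of the same gonality $s$. Then its ramification divisor has degree at most $2(e-1)s$.
\end{lem}

\begin{proof}
Let $\varphi\in\C(X)$ have degree $s$. The curve with function field $\C(Y)(\varphi)$ dominates $Y$, so $\varphi$ has degree at least $s$ on it. Hence $\C(Y)(\varphi)=\C(X)$. Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti} then bounds the genera by $g_X\leq e\,g_Y+(e-1)(s-1)$. Therefore $2g_X-2-e(2g_Y-2)\leq2(e-1)s$, and we conclude by the Riemann-Hurwitz formula.
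\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgonality}]
After renumbering, the successive images of $C'$ form an $M$-chain with $C_n=C'$ and $\deg C_0\leq D$. Set $B_1:=B_1(N,M,D,2s)$. If $b_n\leq2s$, then $\deg C_n\leq B_1$ by Theorem \ref{thmplaces}.

Otherwise, let $j$ be the least index with $b_j>2s$. If $j\geq1$, then $\deg C_{j-1}\leq B_1$. So, by \eqref{eqdeg}, in every case
$$\deg C_j\leq B_2:=\max\{D,M^{N-1}B_1\}.$$

The sequence $\gon(C_k)$ is nondecreasing and bounded by $s$. So $\gon(C_{k+1})=\gon(C_k)$ for all but at most $s$ indices $k$. When this equality holds, Lemma \ref{lemcast} gives $b_{k+1}\geq e_kb_k-2(e_k-1)s$, that is,
$$b_{k+1}-2s\geq e_k(b_k-2s).$$
For the other indices $k\geq j$, we still have
$$b_{k+1}-2s\geq b_k-2s\geq M^{-N}e_k(b_k-2s).$$
Set $d:=d_j\cdots d_{n-1}$. Since $b_j-2s\geq1$, these inequalities and \eqref{eqdeg} give
$$\deg C_n\geq b_n\geq M^{-Ns}e_j\cdots e_{n-1}=M^{-Ns}\,d\,\frac{\deg C_n}{\deg C_j}.$$
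Thus $d\leq M^{Ns}B_2$. Finally, \eqref{eqdeg} shows that $\deg C_n\leq d^{N-1}B_2$, which is bounded in terms of $N,M,D,s$.
\end{proof}

\part{The Mordell-Lang theorem}

In this part we fix $K$, $m$, $\Sigma$ and $C$ as in Theorem \ref{thmmain}, and we write $\sP:=\sP(K,m)$.

\section{Preimages with infinitely many points of bounded degree}

Let $\mathrm h$ be the height on $\P^N(\overline K)$ defined by Moriwaki \cite{Mor} for a big polarization of $K$. For a number field it is the Weil height. It has the usual functorial properties, and points of bounded height and bounded degree are finite in number. The elements of $\Sigma$ are endomorphisms of $\P^N$ of degree at least two. So there is $c_0$ with $\mathrm h(f(z))\geq2\mathrm h(z)-c_0$ for all $f\in\Sigma$ and all $z$. It follows that
\begin{equation}\label{eqheight}
\mathrm h(z)\leq\max\{c_0,\mathrm h(w(z))\}\qquad\text{for all }w\in\Sigma^*.
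\end{equation}

Call an irreducible curve in $\A^N_{\overline K}$ \emph{large} if it contains infinitely many points of $\sP$. The gonality bound below is due to Frey \cite{Frey}. We recall the argument, since we need it over a finitely generated field.

\begin{lem}\label{lemfrey}
A large curve $C'$ is defined over an extension $K'$ of $K$ of degree at most $m$, and $\gon(C')\leq2m$.
\end{lem}

\begin{proof}
Some point of $\sP\cap C'$ lies on no other Galois conjugate of $C'$. Its stabilizer in $\Gal(\overline K/K)$ has index at most $m$ and preserves $C'$. This gives $K'$.

Let $X$ be the smooth projective model of $C'$ over $K'$, and suppose that $\gon(C')>2m$. For some $l\leq m$, the symmetric power $X^{(l)}$ has infinitely many $K'$-points. It maps bijectively onto its image $W$ in $\operatorname{Pic}^l(X)$. The group $\operatorname{Pic}^0(X)(K')$ is finitely generated. So by Faltings' theorem \cite{Fal}, $W$ contains a translate $y+J$ of an abelian variety $J$ of positive dimension. For $x\in J$, add the effective divisors of classes $y+x$ and $y-x$. We obtain infinitely many linearly equivalent effective divisors of degree $2l$, which contradicts $\gon(C')>2m$.
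\end{proof}

\begin{pro}\label{profinite}
The set $\sC$ of large curves $C'$ such that $w(C')=C$ for some $w\in\Sigma^*$ is finite.
\end{pro}

\begin{proof}
By Lemma \ref{lemfrey} and Theorem \ref{thmgonality}, the degrees of the curves in $\sC$ are bounded by an integer $B$.

The curve $C$ contains infinitely many $\overline K$-points of bounded height. For instance, take the points at which a given nonconstant coordinate is a root of unity. By \eqref{eqheight}, there is $c_1$ such that every $C'\in\sC$ contains infinitely many points of height at most $c_1$.

Let $I(C')$ be the space of polynomials of degree at most $B$ which vanish on $C'$. Its zero set is $C'$. It is cut out by the conditions of vanishing at no more than $\binom{N+B}N$ of these points. So its Pl\"ucker coordinates are minors of a matrix of bounded size whose entries have bounded height. The corresponding point of the Grassmannian has bounded height, and it has degree at most $m$ over $K$ by Lemma \ref{lemfrey}. There are only finitely many such points.
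\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $\sC$ be as in Proposition \ref{profinite}. Each $f\in\Sigma$ is finite and flat. So for every irreducible curve $C'$, the components of $f^{-1}(C')$ are curves which $f$ maps onto $C'$.

Consider the finite list made of $C$ and of the components of $f^{-1}(C')$, for $f\in\Sigma$ and $C'\in\sC$. The large curves of this list belong to $\sC$. Let $E_0$ be the finite set of points of $\sP$ which lie on one of its other members, and set
$$E:=\{z\in\sP\mid w(z)\in E_0\text{ for some }w\in\Sigma^*\}.$$
By \eqref{eqheight}, $E$ is finite. Every $f\in\Sigma$ maps $\sP\setminus E$ into itself.

Let $z\in\sP\setminus E$ and suppose that $w(z)\in C$. We find the required curve by induction on the length of $w$. If $w$ is empty, then $z\in C\setminus E_0$, so $C$ is large and belongs to $\sC$. If $w=fw'$, then by induction $f(z)$ lies on some $C''\in\sC$ with $w'(C'')=C$. Let $C'$ be a component of $f^{-1}(C'')$ through $z$. It is large because $z\notin E_0$. Hence $C'\in\sC$ and $w(C')=C$. The converse implication is clear.
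\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlanguage}]
A finite union of recognizable languages is recognizable, so we may assume that $V$ is irreducible. Choose a finitely generated field $K$ over which $\Sigma$, $V$ and $z$ are defined.

We claim that the languages $L(y,V)$, for $y\in\A^N(K)$, are finite in number. If $V$ is a point, then by \eqref{eqheight} only finitely many $y$ have a nonempty language. If $V$ is a curve, apply Theorem \ref{thmmain} with $m=1$. For $y\notin E$, the language $L(y,V)$ depends only on which curves of $\sC$ contain $y$. This proves the claim.

Take these languages as the states of an automaton. On reading $f\in\Sigma$, it passes from $L(y,V)$ to
$$\{w\mid fw\in L(y,V)\}=L(f(y),V).$$
The accepting states are those which contain the empty word. Started at the state $L(z,V)$, this automaton accepts exactly the words $w$ with $w(z)\in V$.
\end{proof}

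\begin{proof}[Proof of Corollary \ref{correc}]
Set $f_i(x,y):=(y,P_i(x)+b_iy)$. Then
$$f_j\circ f_i=\big(P_i(x)+b_iy,\ P_j(y)+b_jP_i(x)+b_ib_jy\big)$$
is regular of degree $d$. Apply Theorem \ref{thmlanguage} to these $r^2$ maps and to the line $\{y=0\}$. The starting point $(A_0,A_1)$ accounts for the words of even length. The starting points $f_i(A_0,A_1)$ account for the words of odd length.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coruniform}]
Let $\sC$ and $E$ be as in the proof of Theorem \ref{thmmain}. If $C'\in\sC$ and $w(C')=C$, then all the intermediate images of $C'$ are large, so they belong to $\sC$. Under the assumption of (i) they are pairwise distinct, and the length of $w$ is less than $\#\sC$. This bounds $\#(\Sigma^*(z)\cap C)$ for $z\in\sP\setminus E$. The orbit of a point of $E$ is contained in the union of $E$ and of the orbits of the finitely many points $f(y)\notin E$, with $f\in\Sigma$ and $y\in E$. This proves (i).

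The assumption of (ii) implies that of (i). If $z$ is not preperiodic, then $f^j(z)\notin E$ for some $j\leq\#E$. By the bound on the length, we may take $n_0:=\#E+\#\sC$.
\end{proof}

\end{document}
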